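\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
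\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Wick}[1]{{:}#1{:}}

\begin{document}

\title{An Eyring--Kramers law for the stochastic\\ damped wave equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the hyperbolic $\Phi^4_3$ model with a double-well potential, that is, the renormalised cubic wave equation on a three-dimensional torus of side $L<2\pi$, with friction $\gamma>0$ and space-time white noise of temperature $\eps$. We determine the mean transition time between the wells up to a relative error of order $\eps^{1/9}$, uniformly in the spectral Galerkin cut-off, and show that the transition time is asymptotically exponential. The prefactor combines a Carleman--Fredholm determinant with Kramers' transmission coefficient $\sqrt{1+\gamma^2/4}-\gamma/2$. The proof requires neither a solution theory for the limiting equation nor a mixing estimate. Its main ingredient is a normal form which shows that the force acting on a Fourier mode, although of divergent variance, averages out in time.
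\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.} 60H15, 35L71 (primary), 81S20, 82C26 (secondary).}

\section{Introduction}

A system coupled to a cold heat bath stays in one well of its energy landscape for a long time before a fluctuation carries it into another. The basic model of this behaviour is the Langevin equation
\begin{equation}\label{e:Langevin}
 \ddot x+\gamma\dot x=-\nabla V(x)+\sqrt{2\gamma\eps}\,\dot w\;.
\end{equation}
Suppose that $V$ has two minima $x_\pm$, separated by a saddle $z$ at which the Hessian has a single negative eigenvalue $\lambda_0$. According to the Eyring--Kramers law \cite{Eyring,Kramers}, the time $\tau$ needed to go from $x_-$ to $x_+$ satisfies
\begin{equation}\label{e:EK}
 \E[\tau]=\frac{2\pi}{\kappa}\sqrt{\frac{|\det D^2V(z)|}{\det D^2V(x_-)}}\;
 \e^{[V(z)-V(x_-)]/\eps}\,[1+o(1)]\;,
\end{equation}
where $\kappa$ is the positive root of $\kappa^2+\gamma\kappa=|\lambda_0|$. The determinants and the exponential are properties of the equilibrium measure. The factor $\kappa$ is dynamical: it accounts for trajectories that reach the saddle and turn back. The overdamped version of \eqref{e:EK} is proved in \cite{BEGK}. For \eqref{e:Langevin}, whose generator is neither symmetric nor elliptic, the small eigenvalue was computed in \cite{HHS}, and \eqref{e:EK} itself was obtained only recently, in \cite{LRS}.

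Langer \cite{Langer} predicted that the same law holds for fields. Rigorous results mostly concern the overdamped field equation, which is the stochastic Allen--Cahn equation. For space dimension $d=1$ see \cite{Barret,BeGe} and the recent work \cite{BrDG}. For $d=2$ the equation has to be renormalised. Berglund, Di Ges\`u and Weber \cite{BGW} proved the law uniformly in the Galerkin cut-off, for a particular initial distribution, and found that renormalisation turns the ratio of determinants into a Carleman--Fredholm determinant. They pointed out that this determinant also exists for $d=3$, but not for $d\ge4$. Their result was extended to the limiting equation in \cite{TW}.

The field version of \eqref{e:Langevin}, with inertia, is the stochastic damped wave equation
\begin{equation}\label{e:formal}
 \partial_t^2\phi+\gamma\partial_t\phi=\Delta\phi+\phi-\phi^3+\sqrt{2\gamma\eps}\,\xi\;,
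\end{equation}
where $\xi$ is space-time white noise. Transition state theory, which counts all crossings of a dividing surface and thus depends only on the equilibrium measure, was applied to the wave equation in \cite{NV} for $d=1$ and by Barashkov and Laarne \cite{BL} for $d=2,3$. The ratio of the true transition frequency to this crossing frequency is called the transmission coefficient. It is computed in \cite{BL} for $d=2$ and $\gamma=0$. The cases $d=3$, $\gamma=0$, and $\gamma>0$ in any dimension, are stated there as open problems. A heuristic discussion can be found in \cite{BR}.

For $d=3$ there are three obstacles. The equilibrium measure needs a second renormalisation and is singular with respect to the free field \cite{BG2}. The force acting on a single Fourier mode has a variance that diverges with the cut-off, so that the usual quasimodes, which depend on the velocity, have no uniformly bounded error. Finally, no pathwise control is available. The renormalised dynamics has been constructed for $d=2$ in \cite{GKOT}, and for $d=3$, $\gamma=0$ in the long paper \cite{BDNY}. For $d=3$ and $\gamma>0$ its construction is open; see \cite{BDL}, where $L^2$ relaxation rates are studied.

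In this article we prove the Eyring--Kramers law for \eqref{e:formal} in dimension three, for every $\gamma>0$ and uniformly in the cut-off. On a torus of side $L<2\pi$ it takes the form
\begin{equation}\label{e:EK3}
 \E[\tau]=\frac{2\pi}{\sqrt{1+\gamma^2/4}-\gamma/2}
 \biggl(\frac12\prod_{k\ne0}\frac{\e^{3/\lambda_k}}{1+3/\lambda_k}\biggr)^{1/2}
 \e^{L^3/4\eps}\,[1+O(\eps^{1/9})]\;,
\end{equation}
where the $\lambda_k$ are the eigenvalues of $-\Delta-1$ and the product runs over the modes kept by the cut-off. This answers the question of \cite{BL} on the damped equation in the most singular dimension. We also prove that $\tau$ is asymptotically exponential, and that its mean has the same asymptotics, for all but a vanishing fraction of the initial states in the well.

The proof never follows individual trajectories. We test resolvent equations against explicit functions, in the spirit of \cite{LMS,LS}. Since the solutions of these equations are bounded, we only need to estimate errors in $L^1$, under the equilibrium measure conditioned on the spatial mean of the field. This decomposition into mean and fluctuations is the one used in \cite{BGW}, and we control the conditioned measures by adapting the variational method of Barashkov and Gubinelli \cite{BG}. Two steps are new. First, we show that the contribution of frequencies of order $M$ to the force is a time derivative, up to an error that decays as a power of $M$. This combines a normal form in the sense of Shatah \cite{Shatah} with an induction that runs from the cut-off down to lower frequencies. The normal form reproduces the second renormalisation constant exactly. The result plays the role of the Boltzmann--Gibbs principle in hydrodynamic limits \cite{KL}. Second, we replace the mixing estimate that is usually needed inside the wells by an explicit transport of the conditioned measures from the saddle to the minima.

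Section~\ref{s:results} contains the precise statement, and Section~\ref{s:pot} reduces it to an estimate on the flux through the saddle. Section~\ref{s:static} deals with the conditioned measures and Section~\ref{s:aver} with the averaging of the force. The flux estimate is proved in Section~\ref{s:flux}. Appendix~\ref{s:app} contains the facts on Wick products that we use.

\section{Results}\label{s:results}

Let $\T^3=\R^3/(L\Z)^3$ with $0<L<2\pi$. The scalar product $\ip{\cdot,\cdot}$ and the norms $\|\cdot\|_p$ refer to the \emph{normalised} Lebesgue measure on $\T^3$. For $k\in\Z^3$ put $e_k(z)=\e^{2\pi\mathrm i k\cdot z/L}$ and $|k|=\max_i|k_i|$. Let $P_N$ be the projection on the modes $|k|\le N$, and let $E_N$ be the space of real functions in its range. The operator $\Lambda=-\Delta-1$ has eigenvalues $\lambda_k$, with $\lambda_0=-1$ and $\lambda_k\asymp|k|^2$ for $k\ne0$. Set
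\[
 h=\frac{\eps}{L^3}\;,\qquad G_N(k)=\frac{\one_{\{0<|k|\le N\}}}{\lambda_k}\;,\qquad
 c_N=\sum_kG_N(k)\;,\qquad S_N=G_N*G_N*G_N(0)\;.
\]
Then $c_N$ diverges linearly and $S_N$ logarithmically. The renormalised Galerkin approximation of \eqref{e:formal} is
\begin{equation}\label{e:SdNLW}
 \partial_t^2\phi+\gamma\partial_t\phi=\Delta\phi+\bigl[1+3hc_N-6h^2S_N\bigr]\phi-P_N\phi^3+\sqrt{2\gamma\eps}\,P_N\xi\;.
\end{equation}
It defines a diffusion $X_t=(\phi,\partial_t\phi)$ on $E_N\times E_N$. Its invariant probability measure $\nu$ has a density proportional to
\[
 \exp\Bigl\{-\frac1\eps\int_{\T^3}\Bigl(\tfrac12(\partial_t\phi)^2+\tfrac12|\nabla\phi|^2-\tfrac12\bigl[1+3hc_N-6h^2S_N\bigr]\phi^2+\tfrac14\phi^4\Bigr)\dd z\Bigr\}\;.
\]
We write $q=\ip{\phi,1}$ for the spatial mean, and $\nu_-=\nu(\,\cdot\,|\,q<0)$ for the local equilibrium in the left well.

\begin{definition}\label{d:AB}
Fix $\delta_0\in(0,1)$. Let $B$ be any open subset of $\{q>\delta_0\}$ with $\nu(B)\ge\frac12-\eps$, and let $A=-B$. We denote by $\tau_B$ the first-hitting time of $B$, and by $\mathcal N(T)$ the number of transitions between $A$ and $B$, in either direction, completed during $[0,T]$.
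\end{definition}

By Corollary~\ref{c:transfer} below, $B=\{|q-1|<\delta_1,\ \|\phi-q\|_{H^{-1}}<\delta_1\}$ is a possible choice for any small fixed $\delta_1$. Define
\begin{equation}\label{e:Gamma}
 \cD_R(q)=\prod_{0<|k|\le R}\biggl(\frac{\e^{3q^2/\lambda_k}}{1+3q^2/\lambda_k}\biggr)^{1/2},\quad
 \Gamma_0=\frac{\e^{-L^3/4\eps}}{\sqrt2\,\pi\,\cD_N(1)}\;,\quad
 \kappa=\frac{\sqrt{\gamma^2+4}-\gamma}2\;,\quad \Gamma=\kappa\Gamma_0\;.
\end{equation}
Since $\sum_k\lambda_k^{-2}<\infty$, the product $\cD_N(1)$ has a finite positive limit as $N\to\infty$.

\begin{theorem}\label{t:main}
Assume $0<L<2\pi$ and $\gamma>0$. The following statements hold as $\eps\to0$, uniformly in $N\ge1$ and in the choice of $B$.
\begin{enumerate}
\item[(i)] There is a probability measure $\pi_N$ on $\partial A$ such that
\[
 \E_{\pi_N}[\tau_B]=\frac1\Gamma\bigl[1+O(\eps^{1/9})\bigr]\;,\qquad
 \lim_{T\to\infty}\frac{\E_\nu[\mathcal N(T)]}T=\Gamma\bigl[1+O(\eps^{1/9})\bigr]\;.
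\]
It is the law of the state in which the stationary process enters $A$ when coming from $B$.
\item[(ii)] For every $s>0$,
\[
 \int\Bigl|\E_X\bigl[\e^{-s\Gamma\tau_B}\bigr]-\frac1{1+s}\Bigr|\,\nu_-(\mathrm dX)=O(\eps^{1/9})\;.
\]
\item[(iii)] The function $X\mapsto\Gamma\,\E_X[\tau_B]$ converges to $1$ in $\nu_-$-probability.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant $S_N$ leaves no trace in the prefactor. The quantity $\Gamma_0$ is the crossing frequency found in \cite{BL}, so that $\kappa$ is the transmission coefficient. In \cite{BGW,BL} the Wick constant also contains the term $k=0$, which accounts for an extra factor $\e^{3/2}$ in the transition time; compare \cite[Remark~2.5]{BGW}.
\end{remark}

\begin{remark}
For fixed $\eps$, the laws of $t\mapsto q(t)$ under $\PP_{\nu_-}$ are tight in $C(\R_+)$ as $N\to\infty$, because $\dot q(t)$ is Gaussian with variance $h$ under $\PP_\nu$. Apply (ii) to $B=\{q>\frac14\}$ and to $B=\{q>\frac34\}$. It follows that under every limit law the first passage time at the level $\frac12$ is asymptotically exponential, with the mean \eqref{e:EK3}. Thus the exponential law will hold for the limiting equation as soon as the Galerkin approximations are known to converge.
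\end{remark}

\begin{remark}
The friction is fixed, and the proof does not cover $\gamma=0$. We do not claim that the convergence in (iii) holds in $L^1(\nu_-)$. The exponent $\frac19$ is not expected to be optimal.
\end{remark}

In what follows $h$ is small. The constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, never depend on $h$ or $N$.

\section{Some potential theory}\label{s:pot}

We use the variables $x=\phi/\sqrt h$ and $v=\partial_t\phi/\sqrt h$, and we decompose
\[
 x=a+\psi\;,\qquad a=\ip{x,1}=q/\sqrt h\;.
\]
For a cut-off $M$, which always stands for $M\wedge N$, let
\[
 F^M(x)=P_M\bigl[h(P_Mx)^3-3hc_MP_Mx+6h^2S_MP_Mx\bigr]\;,\qquad F=F^N\;.
\]
Fourier coefficients of $x$, $v$ and $F^M$ are denoted by subscripts, those of other fields by hats. Under $\nu$ the velocity $v$ is a standard Gaussian vector in $E_N$, independent of $x$. With
\[
 \cA^M=v\cdot\nabla_x-(\Lambda x+F^M)\cdot\nabla_v\;,\qquad \cS=\Delta_v-v\cdot\nabla_v\;,
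\]
the generator of \eqref{e:SdNLW} and its adjoint in $L^2(\nu)$ are $\cL=\cA^N+\gamma\cS$ and $\cL^*=-\cA^N+\gamma\cS$. We also use the notation $\cL^*_M=-\cA^M+\gamma\cS$, and we write $\ip{f,g}_\nu=\int fg\dd\nu$.

For fixed $N$ the process is ergodic \cite{MSH}, and $C_c^\infty$ is a core for $\cL$ and $\cL^*$ \cite[Section~5.2]{HN}. Hence $-\ip{\cL f,f}_\nu=\gamma\|\nabla_vf\|^2_{L^2(\nu)}$ on the domain of $\cL$. The domain of $\cL^*$ contains all functions that are locally Lipschitz in $x$ and $C^2$ in $v$, with polynomially bounded derivatives.

\begin{definition}\label{d:adm}
Fix a constant $C_*$. A real function $f$ in the domain of $\cL$ is \emph{admissible} if $|f|\le1$, if $\|\nabla_vf\|_{L^2(\nu)}^2\le C_*\Gamma$, and if $\cL f=g_1+g_2$, where
\[
 |g_1|\le C_*\Gamma\;,\qquad \|g_2\|_{L^1(\nu)}\le C_*\Gamma\;,\qquad g_2=0\ \text{ on }\{|q|<\delta_0\}\;.
\]
\end{definition}

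Let $\sigma=\operatorname{sign}q$. The next proposition, proved in Section~\ref{s:flux}, says that for an admissible $f$ the flux between the wells is determined by the averages of $f$ over the wells.

\begin{prop}\label{p:flux}
Uniformly over admissible functions $f$,
\[
 \ip{\cL f,\sigma}_\nu=-2\Gamma\ip{f,\sigma}_\nu+O(h^{1/9}\Gamma)\;.
\]
\end{prop}

The reflection $v\mapsto-v$ shows that the same holds with $\cL$ replaced by $\cL^*$ in the definition and in the proposition.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Part (ii).} Let $g$ be the indicator of a subset of $\{q<0\}$, let $\lambda=s\Gamma$ and $n\ge1$, and put $f=\lambda(\lambda+n\one_B-\cL^*)^{-1}g$. Then $0\le f\le1$ and $\cL^*f=\lambda(f-g)+n\one_Bf$. Testing this equation against $1$ and against $f$ gives
\[
 n\ip{\one_B,f}_\nu=\lambda\ip{g-f,1}_\nu\le\lambda\;,\qquad \gamma\|\nabla_vf\|_{L^2(\nu)}^2\le\lambda\;.
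\]
Thus $f$ is admissible, uniformly in $n$. Moreover, $\ip{\cL^*f,\sigma}_\nu=2\lambda\ip{g-f,\one_{\{q<0\}}}_\nu$ and $\ip{f,\one_{\{q>0\}}}_\nu\le\eps+\lambda/n$. Proposition~\ref{p:flux} yields
\[
 \ip{f,1}_\nu=\frac s{1+s}\ip{g,1}_\nu+O(h^{1/9})\;.
\]
By duality and the Feynman--Kac formula, and since $B$ is open, the left-hand side converges to $\int g(X)\bigl(1-\E_X[\e^{-\lambda\tau_B}]\bigr)\nu(\mathrm dX)$ as $n\to\infty$. As $g$ is arbitrary, (ii) follows.

\emph{Part (i).} Let $0<\lambda\le h\Gamma$, and put $f=(\lambda+n\one_{A\cup B}-\cL^*)^{-1}(n\one_A)$ and $j=n\ip{\one_B,f}_\nu$. Now $0\le f\le1$ and $\cL^*f=\lambda f+n\one_Bf-n\one_A(1-f)$. As before,
\[
 n\ip{\one_A,1-f}_\nu=j+\lambda\ip{f,1}_\nu\;,\qquad\gamma\|\nabla_vf\|^2_{L^2(\nu)}\le j+\lambda\;,\qquad\ip{\cL^*f,\sigma}_\nu=2j+O(\lambda)\;.
\]
If $j\ge\Gamma$, then $(\Gamma/j)f$ is admissible. Since $-\ip{f,\sigma}_\nu\le\frac12$, Proposition~\ref{p:flux} would give $2\Gamma\le\Gamma+o(\Gamma)$, which is absurd. So $j<\Gamma$ and $f$ is admissible. Since $\ip{f,\sigma}_\nu=-\frac12+O(\eps+\Gamma/n)$, we obtain
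\begin{equation}\label{e:j}
 2j=\Gamma\bigl[1+O(h^{1/9})\bigr]\;.
\end{equation}
Run the stationary process over the whole time axis, and mark times at rate $n$ while it is in $A\cup B$. As $\lambda\to0$, the number $j$ converges to the intensity of the marks in $B$ whose predecessor lies in $A$. As $n\to\infty$, the number of alternations of the marks in $[0,T]$ increases to $\mathcal N(T)$. Hence \eqref{e:j} holds for the intensity $j$ of the transitions from $A$ to $B$. This is the claim on $\mathcal N(T)$.

Call \emph{$A$-period} a time interval that starts with the first entrance into $A$ after a visit to $B$, and ends at the next hit of $B$. Let $\pi_N$ be the Palm distribution of the state at the start of an $A$-period. Let $I$ be the event that time $0$ lies in an $A$-period, and let $\alpha$ be the age of that period. Palm's formula and the strong Markov property give
\begin{equation}\label{e:Palm}
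 \E_\nu\bigl[\varphi(\alpha,\tau_B)\one_I\bigr]=j\,\E_{\pi_N}\int_0^{\tau_B}\varphi(t,\tau_B-t)\dd t
\end{equation}
for $\varphi\ge0$. By symmetry $\PP_\nu(I)=\frac12$, so that $\E_{\pi_N}[\tau_B]=1/(2j)$.

\emph{Part (iii).} The event $I$ contains $\{X_0\in A\}$, so it differs from $\{q(0)<0\}$ by an event of probability $O(\eps)$. Fix $n\ge1$. By \eqref{e:Palm} and (ii),
\[
 \PP_\nu(I,\ \alpha>n/\Gamma)=j\,\E_{\pi_N}(\tau_B-n/\Gamma)_+=\PP_\nu(I,\ \tau_B>n/\Gamma)=\tfrac12\e^{-n}+o(1)\;.
\]
Let $m(X)=\E_X(\Gamma\tau_B-n)_+$. The Markov property and \eqref{e:Palm} show that
\[
 \E_\nu\bigl[m(X_0);\ I,\ \alpha\le n/\Gamma\bigr]\le nj\,\E_{\pi_N}(\tau_B-n/\Gamma)_+\le n\e^{-n}+o(1)\;.
\]
Hence $\nu_-(m>\e^{-n/2})\le Cn\e^{-n/2}+o(1)$. On the other hand, (ii) implies that $\E_X[\Gamma\tau_B\wedge n]$ converges to $1-\e^{-n}$ in $\nu_-$-probability. Let $n\to\infty$.
\end{proof}

\section{Bounds on the conditioned measures}\label{s:static}

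Let $U(q)=q^4/4-q^2/2$. Let $H_n(\cdot,c)$ be the Hermite polynomials, and let $W$ be the Gaussian field with Fourier variances $G_N(k)$. Under $\nu$, the conditional law $\mu_q$ of $\psi$ given $q$ has density $\e^{-\mathcal V_q}/\mathcal Z(q)$ with respect to the law of $W$, where
\[
 \mathcal V_q(\psi)=\frac h4\ip{H_4(a+\psi,c_N)-a^4,1}+3h^2S_N\|a+\psi\|_2^2\;,\qquad \mathcal Z(q)=\E\bigl[\e^{-\mathcal V_q(W)}\bigr]\;.
\]
The density $\rho(q)$ of $q$ is proportional to $\e^{-U(q)/h}\mathcal Z(q)$. We write $\nu_q=\nu(\,\cdot\,|\,q)$.

The aim of this section is to show that, for the purpose of estimating moments, $\psi$ can be replaced by $W+Y+K$. Here $Y$ is an explicit cubic functional of the Gaussian field, and $K$ is of order one in $H^{1-\iota}$ for any $\iota>0$. The two successive changes of drift in Section~\ref{ss:var} are those of \cite{BG}. We give the full argument because we need it at fixed mean $a\asymp h^{-1/2}$, with errors that stay bounded as $h\to0$.

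\subsection{Decomposition over scales}

For $j\ge0$ let $Q_j$ be the projection on the modes of $E_N$ with $0<|k|<2^j$, and let $D_j=Q_{j+1}-Q_j$. Put $J_t=\Lambda^{-1/2}D_j$ for $t\in[j,j+1)$. Given a standard Brownian motion $\mathsf B$ in $E_N$, define
\[
 W_t=\int_0^tJ_s\dd\mathsf B_s\;,\qquad W=W_\infty\;,\qquad Y=-h\int_0^\infty J_t^2\,\Wick{W_t^3}\dd t\;.
\]
The Wick powers $\Wick{W_t^n}$ are martingales in $t$, and $W_j=Q_jW$ for integer $j$.

The letter $\Xi$ denotes a nonnegative function of $\mathsf B$, which may change from line to line. Its moments are bounded uniformly in $h$, $q$, $N$ and all scale parameters. By \eqref{e:sup}, for every $\iota>0$ and $t\in[j,j+1]$,
\begin{equation}\label{e:basic}
 \|W_t\|_\infty\le2^{j(\frac12+\iota)}\Xi\;,\qquad\|\Wick{W_t^2}\|_\infty\le2^{j(1+\iota)}\Xi\;,\qquad\|D_jY\|_\infty\le h2^{-j(\frac12-\iota)}\Xi\;.
\end{equation}
Also $\|W\|_{\cC^{-1/2-\iota}}\le\Xi$, where $\cC^s=B^s_{\infty,\infty}$. Let $\mathsf G_t(k)$ be the Fourier variances of $W_t$, and set
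\[
 m_t(l)=\dot{\mathsf G}_t*\mathsf G_t*\mathsf G_t(l)\;,\qquad s_j=3\int_j^{j+1}m_t(0)\dd t\;.
\]
Then $\sum_js_j=S_N$. By Lemma~\ref{l:shift}, for $t\in[j,j+1)$ we have $m_t(l)\lesssim1$ and $|m_t(l)-m_t(0)|\lesssim2^{-j}|l|$.

\begin{lemma}\label{l:objects}
There is $c>0$ such that, for all $j$ and all real $g$ with frequencies $|l|\le2^{j/10}$,
\begin{gather}
 \|W_{j+1}D_jY\|_{H^{-1/4}}+\bigl\|\Wick{W_{j+1}^2}D_jY+2hs_jW_j\bigr\|_{H^{-3/4}}\le h2^{-cj}\Xi\;,\label{e:obj1}\\
 \Bigl|\int_j^{j+1}\bigl\|J_t(\Wick{W_t^2}\,g)\bigr\|_2^2\dd t-\tfrac23s_j\|g\|_2^2\Bigr|\le2^{-cj}\Xi\,\|g\|_2^2\;.\label{e:obj2}
\end{gather}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:wick} to kernels of size $2^{-2j}$, with $M$ and $M'$ of order $2^j$.

The Fourier coefficients of $W_{j+1}D_jY$ are $O(h2^{-j}\sqrt{j+1})$ in every $L^p$. This handles the frequencies $|l|\le2^{j/10}$. For the other frequencies we use $\|W_{j+1}D_jY\|_2\le h2^{2\iota j}\Xi$ and gain a factor $2^{-j/40}$ from the norm.

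In $\Wick{W_{j+1}^2}D_jY$, the terms with at most one contraction have coefficients of the same size and frequencies $|l|\lesssim2^j$. They contribute $h2^{-j/4}\sqrt{j+1}\,\Xi$ to the norm. The terms with two contractions give the coefficient $-6h\int_j^{j+1}m_t(l)\hat W_t(l)\dd t$. For $|l|\le2^{j/10}$ and $j\ge1$ this equals $-2h[s_j+O(2^{-j}|l|)]\hat W_j(l)$. The remaining frequencies contribute $h2^{-j/40}\Xi$, since $\E|\hat W_t(l)|^2\lesssim|l|^{-2}$.

Finally, $g\mapsto\|J_t(\Wick{W_t^2}g)\|_2^2$ is a quadratic form on a space of dimension $O(2^{3j/10})$. Its matrix has mean $\operatorname{diag}(2m_t(l))$, and the entries have fluctuations $O(2^{-j}\sqrt{j+1})$. This proves \eqref{e:obj2}.
\end{proof}

\subsection{The variational estimate}\label{ss:var}

The Bou\'e--Dupuis formula \cite{BD,HW} states that, for $\Phi$ continuous, bounded below and of polynomial growth,
\begin{equation}\label{e:BD}
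 -\log\E\bigl[\e^{-\Phi(W)}\bigr]=\inf_u\E\Bigl[\Phi\Bigl(W+\int_0^\infty J_tu_t\dd t\Bigr)+\frac12\int_0^\infty\|u_t\|_2^2\dd t\Bigr]\;,
\end{equation}
where $u$ runs over progressively measurable drifts. Let $\mathcal J(u)$ be the expectation on the right for $\Phi=\mathcal V_q$. We write
\[
 u_t=-hJ_t\Wick{W_t^3}+u_t'\;,\qquad K=\int_0^\infty J_tu'_t\dd t\;,
\]
so that the argument of $\Phi$ is $W+Y+K$. Fix $\iota\in(0,\frac1{100})$ and put $\cK=\|K\|_{H^{1-\iota}}$.

\begin{prop}\label{p:var}
There is a number $\mathfrak c=\mathfrak c(N,h)$ such that, for all $q\in\R$ and all drifts,
\[
 \mathcal J(u)\ge\mathfrak c+c\,\E[\cK^2]-C(1+q^4)\;.
\]
For $|q|\le2$ one also has $\inf_u\mathcal J(u)\le\mathfrak c+C$.
\end{prop}

\begin{proof}
We may assume $\mathcal J(u)<\infty$. Since $N$ is finite, $K$ then has a fourth moment, which justifies the uses of the martingale property below.

\emph{Step 1: an identity.} With $\zeta=a+Y+K$, the binomial formula for Hermite polynomials gives
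\begin{align*}
 \mathcal V_q(W+Y+K)={}&\tfrac h4\ip{\Wick{W^4},1}+h\ip{\Wick{W^3},\zeta}+\tfrac{3h}2\ip{\Wick{W^2},\zeta^2}+h\ip{W,\zeta^3}\\
 &+\tfrac h4\ip{\zeta^4-a^4,1}+3h^2S_N\bigl(\|W\|_2^2+2\ip{W,Y+K}+\|\zeta\|_2^2\bigr)\;.
\end{align*}
By the martingale property, $h\ip{\Wick{W^3},\zeta}+\frac12\int\|u_t\|_2^2\dd t$ has the same expectation as $\frac12\int\|u'_t\|_2^2\dd t$, up to a constant. We collect in $\mathfrak c$ this constant and the expectations of the terms that contain $W$ but not $K$. The number $\mathfrak c$ does not depend on $a$, because $\ip{\Wick{W^2},1}$, $\ip{\Wick{W^2},Y}$, $\ip{W,1}$, $\ip{W,Y}$ and $\ip{W,Y^2}$ have mean zero.

Let $Y_j=Q_jY$ and $K_j=Q_jK$. These fields are determined at time $j$. The part of $\zeta^2/2$ that contains $K$ is
\[
 (a+Y)K+\tfrac12K^2=\sum_j\bigl[(\zeta_j^\flat+\zeta_j^\sharp)D_jK+K_jD_jY\bigr]\;,
\]
where
\[
 \zeta_j^\flat=a+Q_{\lfloor j/10\rfloor}(Y+K)\;,\qquad \zeta_j^\sharp=a+Y_{j+1}+\tfrac12(K_j+K_{j+1})-\zeta_j^\flat\;.
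\]
In the expectation, the $j$-th summand may be paired with $\Wick{W_{j+1}^2}$ instead of $\Wick{W^2}$. For $t\in[j,j+1)$ put $u_t^\flat=3hJ_t(\Wick{W_t^2}\,\zeta_j^\flat)$ and $\ell_t=u'_t+u^\flat_t$. Then
\[
 \E\bigl[3h\ip{\Wick{W_{j+1}^2}\zeta_j^\flat,D_jK}\bigr]=\E\int_j^{j+1}\ip{u_t^\flat,u_t'}\dd t\;.
\]
Completing the square, we arrive at
\begin{equation}\label{e:identity}
 \mathcal J(u)=\mathfrak c+\E\Bigl[\frac12\int_0^\infty\|\ell_t\|_2^2\dd t+\frac h4\ip{\zeta^4-a^4,1}+\cR_1+\dots+\cR_5\Bigr]\;,
\end{equation}
where, with $p(Y,K)=6\sqrt h\,qYK+3hY^2K+3hYK^2$,
\begin{align*}
 \cR_1&=3h\sum_j\ip{\Wick{W_{j+1}^2}\zeta_j^\sharp,D_jK}\;,\\
 \cR_2&=\sum_j\bigl(3h\ip{\Wick{W_{j+1}^2}D_jY,K_j}+6h^2s_j\ip{W,K}\bigr)\;,\\
 \cR_3&=\sum_j\Bigl(3h^2s_j\|\zeta\|_2^2-\frac12\int_j^{j+1}\|u_t^\flat\|_2^2\dd t\Bigr)\;,\\
 \cR_4&=\ip{W,\,3q^2K+3\sqrt h\,qK^2+hK^3}\;,\\
 \cR_5&=\sum_j\ip{W_{j+1},\,p(Y_{j+1},K_{j+1})-p(Y_j,K_j)}\;.
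\end{align*}

\emph{Step 2: the remainders.} We have $\|D_jK\|_2\lesssim2^{-j(1-\iota)}\cK$ and $\|\zeta_j^\sharp\|_2\lesssim2^{-j/40}(\Xi+\|K\|_{H^{1/4}})$. Hence \eqref{e:basic} gives $|\cR_1|\le h\Xi(1+\|K\|_{H^{1/4}})\cK$.

Next, \eqref{e:obj1} and the bound $|\ip{W,K}-\ip{W_j,K_j}|\le2^{-j/4}\Xi\cK$ give $|\cR_2|\le\Xi\cK$. From \eqref{e:obj2} and $\|\zeta\|_2^2-\|\zeta_j^\flat\|_2^2\lesssim2^{-j/20}\|Y+K\|_{H^{1/4}}^2$ we get $|\cR_3|\le\Xi(1+q^2+h^2\|K\|_{H^{1/4}}^2)$.

In $\cR_5$, each increment is a sum of terms containing a factor $D_jK$ or a factor $D_jY$. The former are summable by \eqref{e:basic} and the bound on $\|D_jK\|_2$. For the latter we use \eqref{e:obj1} together with
\[
 \|Y_iK_j\|_{H^{1/4}}\le\Xi\|K\|_{H^{1/4}}\;,\qquad\|K_j^2\|_{H^{1/4}}\lesssim\|K\|_{H^{7/8}}^2\;,
\]
which follow from \eqref{e:prod}. Thus $|\cR_5|\le\Xi[(1+|q|)\cK+h\|K\|_{H^{7/8}}\cK]$.

Finally, \eqref{e:prod2} and $\|K\|_{H^{0.6}}\lesssim\|K\|_2^{1/3}\cK^{2/3}$ show that
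\[
 |\cR_4|\le\Xi\bigl[q^2\cK+\sqrt h\,|q|\,\|K\|_4^{4/3}\cK^{2/3}+h\|K\|_4^{7/3}\cK^{2/3}\bigr]\;.
\]
Let $\cQ=h\|K\|_4^4$. The last two terms in the bracket are at most $|q|\cQ^{1/3}(\cK^2)^{1/3}$ and $\cQ^{7/12}(\cK^2)^{1/3}$. By interpolation, $h\|K\|_{H^{7/8}}\cK\lesssim\cQ^{\beta/4}(\cK^2)^{1-\beta/2}$ for some $\beta\in(0,1)$. In each case the exponents of $\cQ$ and $\cK^2$ add up to less than $1$. By Young's inequality, for every $\eta>0$,
\begin{equation}\label{e:rem}
 |\cR_1|+\dots+|\cR_5|\le\eta(\cK^2+\cQ)+C_\eta(1+q^4)\Xi\;.
\end{equation}

\emph{Step 3: the lower bound.} We have $(q+y)^4-q^4-4q^3y\ge y^4/3$, and $Y+K$ has mean zero. Therefore $\frac h4\ip{\zeta^4-a^4,1}\ge c\cQ-\Xi$. Moreover $K=\int J_t(\ell_t-u_t^\flat)\dd t$, and $\|u_t^\flat\|_2\le h2^{\iota j/2}\Xi\|\zeta_j^\flat\|_2$ for $t\in[j,j+1)$. Hence
\begin{equation}\label{e:K}
 \cK\lesssim\Bigl(\int_0^\infty\|\ell_t\|_2^2\dd t\Bigr)^{1/2}+h\Xi\bigl(1+|a|+\|K\|_2\bigr)\;.
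\end{equation}
In particular $\cK^2\lesssim\int\|\ell_t\|_2^2\dd t+\cQ+(1+q^2)\Xi$. Insert these bounds and \eqref{e:rem}, with $\eta$ small, in \eqref{e:identity}.

\emph{Step 4: the upper bound.} Choose $\ell=0$. This defines $u'$ recursively in $j$. The numbers $y_j=|a|+\|Y\|_2+\|K_j\|_2$ satisfy
\[
 y_{j+1}\le(1+2^{-j/2}\Xi_j)\,y_j\;,\qquad\Xi_j=C2^{-3j/2}\int_j^{j+1}\|\Wick{W_t^2}\|_\infty\dd t\;.
\]
Bernstein's inequality and hypercontractivity give $\|\Xi_j\|_{L^p}\le Cp$. By H\"older's inequality with exponents $(j+2)^2$, the product $\prod_j(1+2^{-j/2}\Xi_j)$ has bounded moments. For $|q|\le2$ it follows that $\|K\|_2\le h^{-1/2}\Xi$, and then \eqref{e:K} gives $\cK\le\Xi$. Since $H^{1-\iota}\subset L^4$, the expectation in \eqref{e:identity} is bounded.
\end{proof}

\begin{cor}\label{c:transfer}
Let $\rho_*=\Gamma_0\sqrt{\pi/(2h)}$.
\begin{enumerate}
\item[(a)] We have $\rho(q)\lesssim\rho_*\e^{-U(q)/h+Cq^4}$ for all $q$, and $\rho(q)\asymp\rho_*\e^{-U(q)/h}$ for $|q|\le2$.
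\item[(b)] Let $|q|\le2$, and let $R$ be a continuous function of $\psi$. Suppose that almost surely $|R(W+Y+K)|\le\Xi\,(1+\|K\|_{H^{1-\iota}})^5$ for all $K\in E_N$ of mean zero. Then $\|R\|_{L^p(\mu_q)}\le C_p$ for all $p<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{e:BD} and Proposition~\ref{p:var}, we have $\mathcal Z(q)\le\e^{-\mathfrak c+C(1+q^4)}$, and $\mathcal Z(q)\ge\e^{-\mathfrak c-C}$ for $|q|\le2$. Laplace's method gives (a). For (b), apply \eqref{e:BD} to $\mathcal V_q-|R|^{1/5}$ and use $|R|^{1/5}\le c\cK^2+C\Xi$. This gives $\int\exp(|R|^{1/5})\dd\mu_q\le C$.
\end{proof}

\subsection{The truncated force}

Let $|q|\le2$ and let $M\ge2$ be a cut-off. In this subsection $W$, $Y$, $K$ and $\psi$ stand for their projections by $P_M$, and Wick powers refer to the projected field. We put $z=Y+K$ and $\zeta=a+z$, so that $\psi=W+z$. We write $R\prec b$ if, for every small $\iota>0$,
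\[
 |R|\le M^{C\iota}\,\Xi\,(1+\|K\|_{H^{1-\iota}})^5\,b\;.
\]
If $R$ is a function of $\psi$, then Corollary~\ref{c:transfer} gives $\|R\|_{L^p(\mu_q)}\le C_{p,\iota}M^\iota b$ for all $p$ and $\iota$. For example, by \eqref{e:sup}, for $1\le R\le CM$,
\begin{equation}\label{e:sizes}
 \|P_RW\|_\infty\prec R^{1/2}\;,\qquad\|P_R\Wick{W^2}\|_\infty\prec R\;,\qquad\|P_R\Wick{W^3}\|_2\prec R^{3/2}\;.
\end{equation}

\begin{lemma}\label{l:force}
For $1\le r\le R\le M$,
\begin{align}
 \bigl\|P_R\bigl(F^M-ha^3-3q^2\psi-h\Wick{W^3}-3h\Wick{W^2}P_r\zeta\bigr)\bigr\|_2&\prec\sqrt h\,R\,r^{-1/2}\;,\label{e:F1}\\
 \bigl\|P_R(F^M-ha^3-3q^2\psi)\bigr\|_2&\prec\sqrt h\,R^{3/2}\;,\label{e:F2}\\
 F_0^M-ha^3-3ha\bigl(\|P_R\psi\|_2^2-c_R\bigr)&\prec h+h|a|R^{-1/2}\;.\label{e:F3}
\end{align}
\end{lemma}

\begin{proof}
The function in \eqref{e:F1} is the projection of
\[
 3h\Wick{W^2}(1-P_r)z+3ha(2Wz+z^2)+h(3Wz^2+z^3)+6h^2S_M(a+\psi)\;.
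\]
A loss of $M^{C\iota}$ allows us to gain a multiple of $\iota$ derivatives. Therefore $\|W\|_{\cC^{-1/2+\iota}}$, $\|Y\|_{\cC^{1/2+\iota}}$ and $\|K\|_{H^1}$ are all $\prec1$. By \eqref{e:prod} and Sobolev's inequality, so are the norms of $z$ and $z^2$ in $H^{1/2}$, of $Wz$ and $Wz^2$ in $H^{-1/2}$, and of $z^3$ in $L^2$. The last three terms thus contribute $\prec\sqrt h\,R^{1/2}$.

For the first term we split $z$ into its $O(\log M)$ pieces $D_jz$.
\begin{itemize}
\item If $2^j\le R$, only $P_{3R}\Wick{W^2}$ contributes to $P_R(\Wick{W^2}(1-P_r)D_jz)$, and the norm is $\prec R\,2^{-j/2}$. This piece vanishes unless $2^{j+1}>r$.
\item If $2^j>R$, then $\|P_R(\Wick{W^2}D_jK)\|_2\prec2^j\,2^{-j}=1$. By Lemma~\ref{l:wick}, the $l$-th coefficient of $\Wick{W^2}D_jY$ is $\prec2^{-j}+(1+|l|)^{-1}$. Hence $\|P_R(\Wick{W^2}D_jY)\|_2\prec R^{1/2}$.
\end{itemize}
This proves \eqref{e:F1}, and \eqref{e:F2} follows from \eqref{e:sizes}.

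The same bounds give $\ip{H_3(\psi,c_M),1}\prec1$. We have
\[
 F_0^M=ha^3+3ha(\|\psi\|_2^2-c_M)+h\ip{H_3(\psi,c_M),1}+6h^2S_Ma\;.
\]
Let $P^>=1-P_R$. It remains to note that $\|P^>W\|_2^2-(c_M-c_R)$, $\ip{P^>W,K}$ and $\|P^>z\|_2^2$ are $\prec R^{-1/2}$, while $\ip{P^>W,Y}\prec h$.
\end{proof}

\section{Averaging of the force}\label{s:aver}

The increments $F^{2M}_k-F_k^M$ do not become small as $M\to\infty$. However, they consist of products of three waves of frequency about $M$. Such a product oscillates quickly unless the three wave vectors are almost collinear. In Section~\ref{ss:nf} we use this to write the increment as a time derivative plus a small error. The time derivative contains the force again, and we can only estimate it when the force is truncated at a power of $M$. The part above this truncation is of the same type as the quantity we started with, but at a much higher frequency. This leads to the induction of Section~\ref{ss:ind}.

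\subsection{A normal form}\label{ss:nf}

\begin{lemma}\label{l:nf}
There is $\delta\in(0,\frac1{100})$ with the following property. Let $M$ be large and $|k|\le M^\delta$. Then there is a cubic polynomial $\Theta$ in $(x_l,v_l)_{|l|\le2M}$, with bounded coefficients, such that for all $|q|\le2$, $M'\ge2M$, $p<\infty$ and $\iota>0$,
\begin{align}
 \bigl\||\Theta|+|\cS\Theta|+|\nabla_v\Theta|\bigr\|_{L^p(\nu_q)}&\le C_p\,h^{-1}M^{-3/4}\;,\label{e:nf1}\\
 \bigl\|F_k^{2M}-F_k^M+h\cA^{M'}\Theta\bigr\|_{L^2(\nu_q)}&\le C_\iota\,h^{-2}(M')^\iota M^{-\delta/8}\;.\label{e:nf2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $M<N$. Let $\cT$ be the set of triples $(k_1,k_2,k_3)$ with sum $k$ and $M<\max_i|k_i|\le2M\wedge N$. In sums over $\cT$ we abbreviate $x_{k_i}$, $v_{k_i}$, $F^{M'}_{k_i}$, $\lambda_{k_i}$ to $x_i$, $v_i$, $F_i$, $\lambda_i$. Then
\begin{equation}\label{e:incr}
 F_k^{2M}-F_k^M=h\sum_\cT x_1x_2x_3-3h(c_{2M}-c_M)x_k+6h^2(S_{2M}-S_M)x_k\;.
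\end{equation}
The notation $\prec$ refers to the cut-off $M'$.

\emph{Step 1: definition of $\Theta$.} Let
\[
 D=\lambda_1^2+\lambda_2^2+\lambda_3^2-2\lambda_1\lambda_2-2\lambda_1\lambda_3-2\lambda_2\lambda_3\;,\qquad\eta=\eta_0(D/M^{4-\delta})\;,
\]
where $\eta_0$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Put
\[
 b_1=\frac{3\eta(\lambda_1-\lambda_2-\lambda_3)}D+\frac{3(1-\eta)}{\lambda_1+\lambda_2+\lambda_3}\;,\qquad
 b_0=-\frac{2\eta}D\;,\qquad \omega=\frac{6(1-\eta)}{\lambda_1+\lambda_2+\lambda_3}\;,
\]
and define $b_2$ and $b_3$ from $b_1$ by permuting the indices. On $\cT$ we have $\lambda_1+\lambda_2+\lambda_3\asymp M^2$. Hence $|b_1|\lesssim M^{-2+\delta}$, $|b_0|\lesssim M^{-4+\delta}$ and $|\omega|\lesssim M^{-2}$. A direct computation gives
\begin{equation}\label{e:alg}
 b_1\lambda_1+b_2\lambda_2+b_3\lambda_3=3\;,\qquad b_1+b_2-3b_0\lambda_3=\omega\;.
\end{equation}
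If two of the $k_i$ are opposite, then the third equals $k$. In that case $|D|\lesssim M^{2+2\delta}$ and $\eta=0$. We set
\[
 \Theta=\sum_\cT\bigl(b_1v_1x_2x_3+b_0v_1v_2v_3\bigr)\;,\qquad\cB(f,g,g')=\sum_\cT b_1\hat f(k_1)\hat g(k_2)\hat g'(k_3)\;.
\]
The form $\cB$ is symmetric in its last two arguments.

\emph{Step 2: a trilinear estimate.} There is an absolute constant $C_0$ such that
\begin{equation}\label{e:tri}
 |\cB(f,g,g')|\lesssim M^{-2+C_0\delta}\|P_{2M}f\|_2\|P_{2M}g\|_4\|P_{2M}g'\|_4\;.
\end{equation}
Indeed, on $\cT$ we can write $b_1=M^{-2}m(\lambda_1/M^2,\lambda_2/M^2,\lambda_3/M^2)$. Here $m$ is smooth, is supported in a fixed ball, and has derivatives of order $n$ bounded by $C_nM^{(n+1)\delta}$. Fourier inversion represents $m$ as a superposition of functions $\e^{\mathrm i\tau\cdot y}$, by a measure whose sixth moment and total mass are $O(M^{C_0\delta})$.

For $M_1\le2M$ and $t\in\R$, the operator $\e^{\mathrm it\Lambda/M^2}P_{M_1}$ is a product of three one-dimensional multipliers of total variation $O(1+|t|)$. Its norm on $L^4$ is therefore $O((1+|t|)^3)$. Finally, the condition on $\max_i|k_i|$ is the difference of two product conditions. So \eqref{e:tri} follows from H\"older's inequality. We fix $\delta$ with $(C_0+1)\delta<\frac1{100}$.

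Given $x$, the two parts of $\Theta$ lie in the first and third Wiener chaos of $v$. By \eqref{e:tri} and $\|P_{2M}x\|_4^2\prec h^{-1}M$, the first has standard deviation $\prec h^{-1}M^{-1+C_0\delta}$. The second has standard deviation $O(M^{-1+\delta})$. Taking $M'=2M$ here, we obtain \eqref{e:nf1}.

\emph{Step 3: the time derivative.} Symmetrising and using \eqref{e:alg}, we find
\[
 \cA^{M'}\Theta=-\sum_\cT x_1x_2x_3+\sum_\cT\omega\,v_1v_2x_3-3\sum_\cT b_0F_1v_2v_3-\cB(F^{M'},x,x)\;.
\]
The mean over $v$ of the second sum is
\[
 x_k\sum_{M<|l|\le2M\wedge N}\frac6{2\lambda_l+\lambda_k}=\bigl[3(c_{2M}-c_M)+O(M^{2\delta-1})\bigr]x_k\;.
\]
In view of \eqref{e:incr}, it remains to bound
\[
 T_1=\sum_\cT\omega\,\Wick{v_1v_2}\,x_3\;,\qquad T_2=\sum_\cT b_0F_1v_2v_3\;,\qquad T_3=\cB(F^{M'},x,x)-6h(S_{2M}-S_M)x_k\;.
\]

Given $x$, the term $T_2$ has mean zero. By \eqref{e:F2}, its standard deviation is at most $CM^{-4+\delta}M^{3/2}\|P_{2M}F^{M'}\|_2\prec h^{-1/2}M^{-1+\delta}$.

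For $T_1$, note that $D=-4(2\pi/L)^4\|k_1\times k_3\|^2+O(M^{3+\delta})$, with the Euclidean norm. So $\omega\ne0$ implies $\|k_1\times k_3\|\lesssim M^{2-\delta/2}$. If $|k_3|>M^{1-\delta/4}$, this leaves $O(M^{3-\delta/2})$ possible values of $k_1$. Since $\|P_Rx\|_2^2\prec h^{-1}R$, the variance of $T_1$ given $x$ is at most
\[
 CM^{-4}\bigl(M^{3-\delta/2}\|P_{2M}x\|_2^2+M^3\|P_{M^{1-\delta/4}}x\|_2^2\bigr)\prec h^{-1}M^{-\delta/4}\;.
\]

\emph{Step 4: cancellation of the second renormalisation constant.} To estimate $T_3$ we substitute $P_{M'}x=W+\zeta$. Let $r=M^{1/10}$ and $\zeta^r=P_r\zeta$. By \eqref{e:F1},
\[
 F^{M'}=P_{M'}\bigl(h\Wick{W^3}+3h\Wick{W^2}\zeta^r\bigr)+F'\;,\qquad\|P_{2M}F'\|_2\prec h^{-1/2}Mr^{-1/2}\;.
\]
We also have $\|\zeta\|_4\prec h^{-1/2}$, $\|\zeta-\zeta^r\|_4\prec r^{-1/4}$ and $\|P_{2M}(\Wick{W^2}\zeta^r)\|_2\prec h^{-1/2}M$. Together with \eqref{e:sizes} and \eqref{e:tri}, this shows that
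\[
 \cB(F^{M'},x,x)=h\cB(\Wick{W^3},W,W)+3h\cB(\Wick{W^2}\zeta^r,W,W)+2h\cB(\Wick{W^3},W,\zeta^r)+T_4
\]
with $T_4\prec h^{-3/2}M^{C_0\delta}r^{-1/4}$.

In the first two terms we may Wick order the product of the last two arguments. The contraction forces $k_1=k$, so it contributes $O(M^{-1})$ times the $k$-th coefficient of the first argument. That coefficient is $\prec h^{-1/2}r^{3/2}$. Now expand $\zeta^r$ in the $e_l$ with $|l|\le r$, and apply Lemma~\ref{l:wick} to each of the resulting Gaussian polynomials. The terms with at most one contraction contribute $\prec h^{-1/2}r^{3/2}M^{-1+\delta}$. The terms with two contractions give
\[
 6h\,\mathfrak m\,\hat W(k)+6h\,\mathfrak m\,\hat\zeta(k)=6h\,\mathfrak m\,x_k\;,\qquad\mathfrak m=\sum_\cT b_1G_N(k_2)G_N(k_3)\;.
\]
The triples with $k_1=0$ contribute $O(M^{-2})$ to $\mathfrak m$. In the others we insert $1=\lambda_1G_N(k_1)$ and symmetrise. The first identity in \eqref{e:alg} yields
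\[
 \mathfrak m=\bigl(G_{2M}^{*3}-G_M^{*3}\bigr)(k)+O(M^{-2})=S_{2M}-S_M+O(M^{\delta-1})\;,
\]
where the last step is Lemma~\ref{l:shift}. Hence $T_3\prec h^{-3/2}M^{-\delta}$, and \eqref{e:nf2} follows from Corollary~\ref{c:transfer}.
\end{proof}

\subsection{Induction over scales}\label{ss:ind}

Define the weight $w(q)=\rho_*^{-1}\e^{U(q)/h}$. By Corollary~\ref{c:transfer} we have $w\rho\asymp1$ for $|q|\le2$. Thus integrals against $w\dd\nu$ are comparable to integrals against $\nu_q\dd q$. Note that $\Gamma_0w\le\e^{U/h}$, and that $U\le-c$ for $\delta_0\le|q|\le\frac54$. If $f$ is admissible and $u$ vanishes for $|q|\ge\frac54$, it follows that
\begin{equation}\label{e:slow}
 |\ip{\cL f,wu}_\nu|\le\e^{-c/h}\sup|u|\;.
\end{equation}
Let $\mathcal F(n)$ be the class of complex functions of $(x_l,v_l)_{|l|\le n}$ that vanish for $|q|\ge\frac54$, are bounded by $1$, and are $1$-Lipschitz.

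\begin{prop}\label{p:aver}
There is $m_0$ such that, for all admissible $f$, all dyadic $M\ge h^{-m_0}$, all $|k|\le M^\delta$ and all $\Phi\in\mathcal F(M^\delta)$,
\[
 \bigl|\ip{f,\,w\Phi\,(F_k-F_k^M)}_\nu\bigr|\le CM^{-\delta/10}\;.
\]
\end{prop}

\begin{proof}
Let $\Omega(M)$ be the supremum of $|\ip{f,w\Phi(F_k^{2M}-F_k^M)}_\nu|$ over such $k$ and $\Phi$. We prove $\Omega(M)\le M^{-\delta/10}$ by downward induction on $M$. This is trivial for $M\ge N$. Let $M'=M^m$, where $m>2/\delta$ is an integer chosen below.

We first smooth $\Phi$. Convolve it in the velocity variables with a Gaussian kernel of standard deviation $M^{-5\delta}$, and call the result $\tilde\Phi$. There are $O(M^{3\delta})$ variables. Hence $|\Phi-\tilde\Phi|\lesssim M^{-7\delta/2}$, while $|\Delta_v\tilde\Phi|$ and the Lipschitz constant of $\nabla_v\tilde\Phi$ are $O(M^{7\delta})$. By \eqref{e:F2}, replacing $\Phi$ by $\tilde\Phi$ costs $O(M^{-\delta})$.

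Let $\theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\Theta$ from Lemma~\ref{l:nf}, put
\[
 u=h\,\tilde\Phi\,\Theta\;\theta\bigl(M|\Theta|^2\bigr)\,\theta\Bigl(M^{-4}\sum_{|l|\le2M}\bigl(|x_l|^2+|v_l|^2\bigr)\Bigr)\;.
\]
Then $|u|\le M^{-1/2}$. Each component of $\nabla_vu$ belongs to $M^{C}\mathcal F(2M)$, with $C$ independent of $m$. We have
\begin{equation}\label{e:step}
 \ip{\cL f,wu}_\nu=\ip{f,\cL_{M'}^*(wu)}_\nu+\ip{f,\,w\,(F-F^{M'})\cdot\nabla_vu}_\nu\;.
\end{equation}
The left-hand side is $O(M^{-1/2})$ by \eqref{e:slow}. Since $2M\le(M')^\delta$, the last term is at most $M^{C_1}\sum_{M''\ge M'}\Omega(M'')$. The sum is over dyadic $M''$, and $C_1$ does not depend on $m$.

Take $m_0\ge8$. By \eqref{e:nf1}, both cut-off factors in $u$ are locally equal to $1$ outside a set of $\nu_q$-probability $O(M^{-p})$, for any $p$. By \eqref{e:F2}, this set contributes $O(M^{-1})$ to the integrals below. Outside it,
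\[
 \cL^*_{M'}(wu)=w\tilde\Phi\bigl(-h\cA^{M'}\Theta+h\gamma\cS\Theta\bigr)+h\Theta\,\cL_{M'}^*(w\tilde\Phi)+2h\gamma w\,\nabla_v\tilde\Phi\cdot\nabla_v\Theta\;.
\]
We have $|\partial_aw|\lesssim h^{-1/2}w$. Using \eqref{e:F2} again, the norm of $w^{-1}\cL^*_{M'}(w\tilde\Phi)$ in $L^2(\nu_q)$ is $O(h^{-1}M^{7\delta+m\iota})$. Lemma~\ref{l:nf} now shows that $\ip{f,\cL^*_{M'}(wu)}_\nu$ differs from $\ip{f,w\tilde\Phi(F_k^{2M}-F_k^M)}_\nu$ by $O(h^{-2}M^{m\iota-\delta/8})$. Therefore
\[
 \Omega(M)\le Ch^{-2}M^{m\iota-\delta/8}+M^{C_1}\sum_{M''\ge M^m}\Omega(M'')\;.
\]
Choose $m$ with $m\delta/10\ge C_1+1$, and then $\iota=\delta/(100m)$. By the induction hypothesis the last term is $O(M^{-1})$. If $m_0$ is large enough, the right-hand side is at most $M^{-\delta/10}$. Summing over dyadic scales completes the proof.
\end{proof}

\section{The flux through the saddle}\label{s:flux}

We now prove Proposition~\ref{p:flux}. Near the saddle we test $f$ against Kramers' error function. This expresses the flux in terms of averages of $f$ at a distance slightly larger than $\sqrt h$ from the saddle (Section~\ref{ss:saddle}). A second test function moves the mean and at the same time rescales the transversal modes, according to their $q$-dependent mass. It identifies these averages with the averages over the wells, and it produces the determinant (Section~\ref{ss:transport}).

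Throughout, $f$ is admissible and $\bar f$ is its average over $v$. By the Gaussian Poincar\'e inequality,
\begin{equation}\label{e:Poinc}
 \|f-\bar f\|_{L^2(\nu)}^2\lesssim\Gamma_0\;.
\end{equation}
We put $a_*=n_*\sqrt{\log(1/h)}$, where $n_*$ is a large constant, and $R=h^{-1/4}\wedge N$. We take a dyadic $M\asymp h^{-m_1}$, with $m_1$ large depending on $n_*$. By Proposition~\ref{p:aver}, if $|k|\le R$ and $\Phi\in h^{-2n_*^2-10}\mathcal F(R)$, then
\begin{equation}\label{e:replace}
 \ip{f,w\Phi(F_k-F_k^M)}_\nu=O(h^{10})\;.
\end{equation}
In applications of Lemma~\ref{l:force} we choose $\iota$ so small that $M^\iota\le h^{-1/100}$. Finally, let $\tilde w=w/\cD_R$ and $f_\pm=2\ip{f,\one_{\{\pm q>0\}}}_\nu$.

\subsection{Transport from the saddle to the wells}\label{ss:transport}

\begin{lemma}\label{l:transport}
Let $p$ be a smooth probability density supported in $[\sqrt h\,a_*,\frac54]$, with $p\lesssim h^{-1/2}$ and $|p'|\lesssim h^{-1}$. Then
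\[
 \ip{f,\tilde w(q)\,p(\pm q)}_\nu=f_\pm+O(h^{1/9})\;.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the plus sign. Let $\theta_1$ be a cut-off function supported in $[\frac34,\frac54]$ and equal to $1$ near $1$. We have $\log\cD_N(1)-\log\cD_R(1)=O(h^{1/4})$. By Laplace's method and the definition of $\rho_*$,
\[
 \int\frac{\theta_1}{\tilde w}\dd q=\rho_*\sqrt{\pi h}\;\e^{1/4h}\,\cD_R(1)\,[1+O(\sqrt h)]=\tfrac12+O(h^{1/4})\;.
\]
By Corollary~\ref{c:transfer}(a), the claim thus holds for the probability density $p_1$ proportional to $\theta_1/\tilde w$. Let $g$ be the compactly supported primitive of $p-p_1$. Then $|g|\le1$, and we have to show that $\ip{f,\tilde wg'}_\nu=O(h^{1/9})$.

Consider the function $u=v\cdot V(x)$, where
\[
 V(x)=\tilde w(q)g(q)\Bigl[h^{-1/2}e_0-3q\,(\Lambda+3q^2)^{-1}P_R\psi\Bigr]\;.
\]
Multiply $u$ by a smooth cut-off to the ball of radius $h^{-1}$ in the variables $(x_l,v_l)_{|l|\le R}$. Apply \eqref{e:slow} and \eqref{e:replace} to the product. The cut-off can then be removed from the term containing $\cL_M^*$, because the complement of the ball has $\nu_q$-probability smaller than any power of $h$. We obtain $\ip{f,\cL_M^*u}_\nu=O(h)$. Now
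\begin{equation}\label{e:split}
 \cL^*_Mu=\bigl[V\cdot(\Lambda x+F^M)-\operatorname{div}V\bigr]-\bigl[(v\otimes v-\mathrm{Id}):\nabla V+\gamma\,v\cdot V\bigr]\;.
\end{equation}

The second bracket has mean zero in $v$, and its norm in $L^2(\nu_q)$ is $O(h^{-2}w)$. On the support of $g$ we have $\Gamma_0w\le\e^{-2a_*^2/5}$. By \eqref{e:Poinc}, the pairing of this bracket with $f$ is $O(h^{-2}\e^{-a_*^2/5})$, which is $O(h)$ if $n_*$ is large.

To evaluate the first bracket, put
\[
 \Sigma=3q\sum_{0<|l|\le R}\Bigl(|x_l|^2-\frac1{\lambda_l+3q^2}\Bigr)=3q\bigl(\|P_R\psi\|_2^2-c_R\bigr)+(\log\cD_R)'(q)\;.
\]
We have $\tilde w'/\tilde w=U'/h-(\log\cD_R)'$ and $h^{-1/2}(-a+ha^3)=U'(q)/h$. By \eqref{e:F3}, the component of $V$ along $e_0$ contributes $\tilde w(-g'+g\Sigma+g\mathcal E_1)$, with $\mathcal E_1\prec h^{1/8}$. (If $R=N$, the term $R^{-1/2}$ in \eqref{e:F3} is absent.) By \eqref{e:F2}, the transversal component contributes $\tilde wg(-\Sigma+\mathcal E_2)$, where
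\[
 \mathcal E_2=-3q\bigl\langle(\Lambda+3q^2)^{-1}P_R\psi,\ F^M-3q^2\psi\bigr\rangle\prec\sqrt h\,R^{3/2}\le h^{1/8}\;.
\]
The terms $\Sigma$ cancel. The errors are $O(h^{1/9})$ in $L^1(\nu_q)$ and $|f|\le1$, so the lemma follows.
\end{proof}

\subsection{The neighbourhood of the saddle}\label{ss:saddle}

\begin{proof}[Proof of Proposition~\ref{p:flux}]
Let $s=\gamma\kappa=1-\kappa^2$, and put
\[
 y=a-\kappa v_0\;,\qquad\chi(y)=\sqrt{\frac2{\pi s}}\int_0^y\e^{-t^2/2s}\dd t\;.
\]
Then $\cL^*y=\kappa y-\kappa F_0$ and $\gamma\kappa^2\chi''=-\kappa y\chi'$. Therefore $\cL^*\chi(y)=-\kappa\chi'(y)F_0$. Averaging over $v_0$ gives
\begin{equation}\label{e:av}
 \overline{\chi'(y)}=\sqrt{2/\pi}\;\e^{-a^2/2}\;,\qquad\overline{v_0\chi(y)}=-\kappa\sqrt{2/\pi}\;\e^{-a^2/2}\;.
\end{equation}
Let $\theta(a)=\theta_0(|a|/a_*)$, where $\theta_0$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We use the test function
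\[
 u=\theta(a)\chi(y)+(1-\theta(a))\,\sigma\;.
\]
It equals $\sigma$ outside a set of exponentially small measure on which $g_2=0$. Hence $\ip{\cL f,\sigma}_\nu=\ip{f,\cL^*u}_\nu+O(h\Gamma_0)$. Moreover,
\[
 \cL^*u=-\kappa\,\theta\chi'(y)F_0+\varphi\;,\qquad\varphi=-v_0\,\theta'(a)\,(\chi(y)-\sigma)\;.
\]

In the first term write $\theta\chi'=\rho_*w\Phi$, with $\Phi=\theta\chi'\e^{-U/h}$. Since $\e^{-U/h}\le h^{-2n_*^2}$ on the support of $\theta$, we may use \eqref{e:replace} to replace $F_0$ by $F_0^M$, at a cost $O(\rho_*h^{10})$. By \eqref{e:F3} with $R=1$ we have $F_0^M\prec h(1+|a|^3)$. Also $\rho\lesssim\rho_*\e^{a^2/2}$ on the support of $\theta$. In view of \eqref{e:av}, the first term therefore contributes $O(\rho_*\sqrt h\,a_*^4h^{99/100})=O(\sqrt h\,\Gamma_0)$.

We turn to $\varphi$, which is supported in $a_*\le|a|\le2a_*$. For $a>0$ we have $|\chi(y)-1|\le2\e^{-y_+^2/2s}$ and
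\[
 \frac{y_+^2}s+\frac{v_0^2}2\ge\frac{a^2}{1+\kappa^2}\;.
\]
Since $\kappa<1$, the right-hand side exceeds $a^2/2$ by a positive multiple of $a^2$. The case $a<0$ is symmetric. It follows that $\|\varphi\|_{L^2(\nu)}^2\lesssim\Gamma_0\e^{-ca_*^2}$, which is at most $h^2\Gamma_0$ if $n_*$ is large. By \eqref{e:Poinc} and \eqref{e:av},
\[
 \ip{f,\varphi}_\nu=\ip{f,\bar\varphi}_\nu+O(h\Gamma_0)=\kappa\sqrt{2/\pi}\;\bigl\langle f,\theta'(a)\e^{-a^2/2}\bigr\rangle_\nu+O(h\Gamma_0)\;.
\]
On the support of $\theta$ we have $\e^{-a^2/2}=\rho_*\tilde w\,[1+O(ha_*^4)]$. Moreover $\theta'(a)=\sqrt h\,[p(-q)-p(q)]$, where $p$ is a probability density as in Lemma~\ref{l:transport}. Since $\rho_*\sqrt{2h/\pi}=\Gamma_0$, we conclude that
\[
 \ip{\cL f,\sigma}_\nu=-\kappa\Gamma_0\,(f_+-f_-)+O(h^{1/9}\Gamma_0)=-2\Gamma\ip{f,\sigma}_\nu+O(h^{1/9}\Gamma)\;.\qedhere
\]
\end{proof}

\appendix

\section{Products of Wick powers}\label{s:app}

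We use Wick's formula and hypercontractivity as in \cite{Janson}. In particular, all $L^p$ norms are equivalent on polynomials of bounded degree in Gaussian variables. Let $f$ be a stationary random field of this kind, with frequencies $|l|\lesssim M$. Bernstein's inequality gives, for all $p<\infty$ and $\iota>0$,
\begin{equation}\label{e:sup}
 \E\bigl[\|f\|_\infty^p\bigr]^{1/p}\le C_{p,\iota}\,M^\iota\,\E\bigl[f(0)^2\bigr]^{1/2}\;.
\end{equation}
The variances that we need are computed from the elementary bounds
\begin{equation}\label{e:conv}
 \sum_kG_M(k)\lesssim M\;,\qquad G_M^{*2}(l)\lesssim(1+|l|)^{-1}\;,\qquad G_M^{*3}(l)\lesssim\log M\qquad(M\ge2)\;.
\end{equation}

\begin{lemma}\label{l:wick}
Let $2\le M\le M'$, and let $(m,n)$ be one of $(1,3)$, $(3,1)$, $(2,2)$, $(2,3)$, $(3,2)$. Let $\beta$ be a function of $m+n$ frequencies with $|\beta|\le1$. Suppose that it vanishes unless the first $m$ frequencies are at most $M$, and the others at most $M'$, in size. Expand
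\[
 \sum_{k_1+\dots+k_{m+n}=l}\beta(k_1,\dots,k_{m+n})\;\Wick{\hat W_s(k_1)\cdots\hat W_s(k_m)}\;\Wick{\hat W_t(k_{m+1})\cdots\hat W_t(k_{m+n})}
\]
by Wick's formula. The terms with at most one contraction have $L^p$ norm at most $C_pM(\log M')^{1/2}$. If $m+n=5$, the terms with two contractions have $L^p$ norm at most $C_pM^2(1+|l|)^{-1}$.
\end{lemma}

\begin{proof}
The term without contraction has variance at most
\[
 C\sum_{|l_1|\le3M}G_{M}^{*m}(l_1)\,G_{M'}^{*n}(l-l_1)\;.
\]
One of $m$ and $n$ is at most $2$. By \eqref{e:conv}, the sum of the corresponding factor over a cube of side $6M$ is $O(M^2)$, and the other factor is $O(\log M')$. Each contraction produces a sum bounded by $\sum_kG_M(k)\lesssim M$. So the terms with $i\ge1$ contractions have variance at most $CM^{2i}G_{M'}^{*(m+n-2i)}(l)$.
\end{proof}

\begin{lemma}\label{l:shift}
Let $G(k)=\lambda_k^{-1}\one_{\{M_1\le|k|\le M_2\}}$ with $1\le M\le M_1\le M_2\le2M$, and let $|H(k)|\lesssim(1+|k|)^{-1}$. Then $|G*H(l)|\lesssim1$ and $|G*H(l)-G*H(0)|\lesssim|l|/M$.
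\end{lemma}

\begin{proof}
The first bound is immediate, and it implies the second if $|l|>M/2$. Otherwise $G(\cdot+l)-G$ is supported where $|H|\lesssim1/M$. Its $\ell^1$ norm is $O(|l|)$: it is $O(|l|M^{-3})$ inside the shell, and $O(M^{-2})$ at the $O(|l|M^2)$ points near the boundary.
\end{proof}

Finally, we use the following standard product estimates \cite[Chapter~2]{BCD}, for $s>\iota>0$ and $\frac34<s'<\frac32$:
\begin{equation}\label{e:prod}
 \|fg\|_{H^{\pm s}}\lesssim\|f\|_{\cC^{\pm s+\iota}}\|g\|_{H^s}\;,\qquad\|g^2\|_{H^{2s'-3/2}}\lesssim\|g\|_{H^{s'}}^2\;.
\end{equation}
The description of Besov norms by differences and the Cauchy--Schwarz inequality give $\|g^n\|_{B^{0.6}_{1,\infty}}\lesssim\|g^{n-1}\|_2\|g\|_{H^{0.6}}$. By duality,
\begin{equation}\label{e:prod2}
 |\ip{f,g^n}|\lesssim\|f\|_{\cC^{-0.55}}\|g^{n-1}\|_2\|g\|_{H^{0.6}}\;,\qquad n=2,3\;.
\end{equation}

\end{document}
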